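\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\val}[1]{\|#1\|}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}

\title{From Propositional to First-Order Interpolation without Skolemization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baaz and Lolic showed that a first-order logic with values in a finite lattice
interpolates if and only if its propositional fragment does. We give a short
and self-contained semantic proof. Propositional interpolation settles the
problem for two structures on the same domain, and a Henkin construction
reduces the general case to this one. The proof uses neither skolemization nor
Herbrand expansions, and the connectives need not be monotone or antitone.
\end{abstract}

\section{Introduction}

Craig \cite{craig} proved that every classically valid implication $A \to B$
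factors into valid implications $A \to I$ and $I \to B$, where $I$ uses only
symbols shared by $A$ and $B$. A logic with this property is said to
\emph{interpolate}. For non-classical propositional logics the question often
yields to algebra, as in Maksimova's classification of the intermediate logics
that interpolate \cite{maksimova}. Their first-order versions have usually
required separate arguments, such as those of Ono \cite{ono}.

Baaz and Lolic \cite{bl17,bl20} showed that no separate argument is needed when
the truth values form a finite lattice: propositional and first-order
interpolation are then equivalent. Their proof skolemizes $A \to B$, establishes
a Herbrand theorem and interpolates a Herbrand expansion. It then restores the
weak quantifiers, removes the unshared function symbols from the interpolant in
a suitable order, and undoes the skolemization. Baaz and Iemhoff \cite{bi} had
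obtained a transfer theorem for certain intermediate logics, also from
skolemization and a Herbrand theorem.

We prove the theorem of Baaz and Lolic by a shorter route:
\[
\begin{array}{c}\mbox{propositional}\\ \mbox{interpolation}\end{array}
\ \Longrightarrow\
\begin{array}{c}\mbox{interpolation between two}\\ \mbox{structures on one domain}\end{array}
\ \Longrightarrow\
\begin{array}{c}\mbox{first-order}\\ \mbox{interpolation.}\end{array}
\]
\begin{enumerate}
\item Given structures $M$ and $N$ on the same domain of terms, we ask only that
$I$ lie above $A$ in $M$ and below $B$ in $N$. Regard two atoms as the same
propositional variable if they have the same predicate symbol, the same value in
$M$ and the same value in $N$. Finitely many variables remain, so $A$ and $B$
become propositional formulas. Their interpolant gives $I$
(Section~\ref{sec.col}).
\item If $A \to B$ has no interpolant, we repeatedly shrink the classes of
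structures for $A$ and for $B$, taking care that no interpolant appears. In the
limit we obtain $M$ and $N$ for which no such $I$ exists
(Section~\ref{sec.ref}).
\end{enumerate}

The second step adapts the classical proof of Craig's theorem by inseparable
theories; see Henkin \cite{henkin} and Chang and Keisler
\cite[Section~2.2]{ck}. Khatami, Pourmahdian and Tavana \cite{kpt} have applied
that method to first-order G\"odel logic. Splitting a class of structures and
choosing witnesses in its members are also the moves of the formula size game of
Adler and Immerman \cite{ai}. The use of several witnesses for one quantifier
comes from \cite{bi,bl20}. The first step is related to the identification of
equally valued propositional variables in the decidability proof of
\cite[Section~3]{bl20}. Our proof of the theorem uses no result from these
works, nor the compactness theorem.

\section{Lattice Based Logics}

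Fix a finite algebra $L$ with a distinguished element $1$. Its operations are
the \emph{connectives}. They include $\land$, $\lor$ and $\to$, where
$\langle L, \land, \lor \rangle$ is a lattice and
\[ 1 \leq u \to v \quad \mbox{iff} \quad u \leq v . \]
Every finite $\mathcal{L}^\to$-lattice of \cite{bl20} is such an algebra. We do
not assume that the lattice is distributive, that any truth value has a name, or
that the other connectives are monotone or antitone.

First-order formulas are built from predicate and function symbols, possibly
nullary, with the connectives and $\forall, \exists$. As in \cite{bl20} there is
no built-in equality. A \emph{structure} $S$ has a non-empty domain, and
interprets function symbols by operations on it and predicate symbols by
$L$-valued functions. We write $\val{\varphi}^S$ for the value of a sentence
$\varphi$. The notation $\varphi(x)$ indicates that at most $x$ is free. The
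\emph{range} of $\varphi(x)$ in $S$ is the set of values it takes as $x$ runs
through the domain. The values of $\forall x\,\varphi$ and $\exists x\,\varphi$
are the meet and the join of this range.

A propositional formula or a sentence is \emph{valid} if its value is always
$\geq 1$. Thus $A \to B$ is valid iff $\val{A}^S \leq \val{B}^S$ for all $S$,
and likewise for propositional formulas. The valid propositional formulas form
the logic $\mathbf{L}^0$, and the valid sentences form $\mathbf{L}^1$.

\begin{definition}[interpolation]
An \emph{interpolant} for sentences $A$ and $B$ is a sentence $I$ such that
$A \to I$ and $I \to B$ are valid and every predicate and function symbol of $I$
occurs in both $A$ and $B$. Propositional interpolants are defined in the same
way, with propositional variables in place of these symbols. A logic
\emph{interpolates} if $A$ and $B$ have an interpolant whenever $A \to B$ is
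valid.
\end{definition}
For $\mathbf{L}^1$ this is the strong interpolation property of \cite{bl20}.
Formulas with free variables are covered by reading these variables as
constants.

Now fix sentences $A$ and $B$ and a countably infinite set $C$ of new constants.
The \emph{left} language consists of $C$ and the symbols of $A$, and the
\emph{right} language of $C$ and the symbols of $B$. The \emph{common} language
is their intersection. We use the same adjectives for terms, formulas and
structures. Let $D$ be the set of closed common terms.

\begin{definition}[term structure]
A left or right structure is a \emph{term structure} if its domain is $D$ and
every common function symbol $f$ is interpreted by
$\bar t \mapsto f(\bar t\,)$.
\end{definition}
In a term structure each $t \in D$ denotes itself. The remaining function
symbols may be interpreted by any operations on $D$.

\begin{definition}[separation]\label{def.sep}
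Let $\K$ be a class of left structures and $\Hc$ a class of right structures. A
common sentence $I$ \emph{separates} $(\K,\Hc)$ if
\[ \val{A}^S \leq \val{I}^S \ \mbox{ for all } S \in \K
\qquad \mbox{and} \qquad
\val{I}^S \leq \val{B}^S \ \mbox{ for all } S \in \Hc . \]
If there is no such $I$, the pair is \emph{inseparable}. We write $(M,N)$ for
$(\{M\},\{N\})$.
\end{definition}

\section{Colourings}\label{sec.col}

Two given structures distinguish only finitely many kinds of atoms. This is what
allows propositional interpolation to be applied.

\begin{lemma}\label{lem.col}
Suppose that $\mathbf{L}^0$ interpolates and $A \to B$ is valid. If $M$ is a
left and $N$ a right term structure, then some common sentence separates
$(M,N)$.
\end{lemma}

\begin{proof}
Consider the atoms $P(\bar t\,)$, where $P$ occurs in $A$ or $B$ and $\bar t$ is
a tuple from $D$. The \emph{colour} of such an atom is the triple
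\[ \bigl(P,\ \val{P(\bar t\,)}^M,\ \val{P(\bar t\,)}^N\bigr), \]
with an entry left blank if the structure does not interpret $P$. The set $X$ of
these colours is finite, and we treat its members as propositional variables.
Each assignment $\xi \colon X \to L$ defines a structure $S_\xi$ on $D$ for the
union of the two languages. It takes its functions from $M$ and $N$, which agree
on the common ones, and it gives each atom of colour $p$ the value $\xi(p)$.

For every sentence $\varphi$ of this language there is a propositional formula
$\varphi^\circ$, containing only colours of predicate symbols of $\varphi$, such
that
\[ \val{\varphi}^{S_\xi} = \varphi^\circ(\xi) \quad \mbox{for all } \xi . \]
We use induction on the number of connectives and quantifiers. In an atomic
sentence $P(\bar s)$ the terms $\bar s$ denote elements $\bar t$ of $D$ that do
not depend on $\xi$, and we take the colour of $P(\bar t\,)$. For a connective,
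apply it to the formulas already obtained. Finally,
\[ \val{\exists x\,\psi(x)}^{S_\xi} = \bigvee_{t \in D} \psi(t)^\circ(\xi). \]
There are only finitely many functions $L^X \to L$, so finitely many of the
formulas $\psi(t)^\circ$ represent all the functions occurring on the right.
Take their disjunction. For $\forall$ take their conjunction.

Since $A \to B$ is valid, so is $A^\circ \to B^\circ$. Let $i$ be an interpolant
for $A^\circ$ and $B^\circ$. Its variables are colours of common predicate
symbols, so replacing each by an atom of that colour gives a common sentence
$I$. Let $\mu$ assign to each colour its second entry and $\nu$ its third,
filling blanks arbitrarily. Then $S_\mu$ agrees with $M$ on the left language
and $S_\nu$ agrees with $N$ on the right language. Hence
\[ \val{A}^M = A^\circ(\mu) \leq i(\mu) = \val{I}^M
\quad \mbox{and} \quad
\val{I}^N = i(\nu) \leq B^\circ(\nu) = \val{B}^N . \]
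Thus $I$ separates $(M,N)$. \qed
\end{proof}

\begin{example}
Up to renaming, the following implication is worked out in \cite{bl20}:
\[ \exists x (P(x) \land \forall y\, Q(y)) \to \exists x (R(x) \lor P(x)). \]
Let $p_1, \ldots, p_k$ be the colours of $P$, and let $q_j$ and $r_l$ run
through those of $Q$ and $R$. Then $A^\circ \to B^\circ$ is equivalent to
\[ \bigvee_h \Bigl(p_h \land \bigwedge_j q_j\Bigr) \to
   \Bigl(\bigvee_l r_l \lor \bigvee_h p_h\Bigr), \]
with interpolant $p_1 \lor \ldots \lor p_k$. The lemma gives
$P(t_1) \lor \ldots \lor P(t_k)$, where the terms $t_h$ depend on $M$ and $N$.
The next section shows that such dependence does no harm.
\end{example}

\section{Refinements}\label{sec.ref}

We now pass from classes of structures to single structures. Propositional
interpolation plays no part here.

\begin{definition}[critical pair]
A pair $(\K,\Hc)$ of non-empty classes is \emph{critical} if it is inseparable
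and, for some finite $F \subseteq C$, both classes are closed under
reinterpreting the constants in $C \setminus F$.
\end{definition}

\begin{lemma}\label{lem.ref}
Let $(\K,\Hc)$ be critical, $\varphi(x)$ a left formula and $t$ a closed left
term. There are a critical pair $(\K',\Hc)$ with $\K' \subseteq \K$, a set
$V \subseteq L$, and constants $c$ and $c_v$ $(v \in V)$ in $C$, such that in
every member of $\K'$
\begin{enumerate}
\item[(a)] $c$ and $t$ denote the same element,
\item[(b)] $\varphi$ has range $V$, and $\varphi(c_v)$ has value $v$ for each
$v \in V$.
\end{enumerate}
Likewise, $\Hc$ can be shrunk for any right formula and closed right term.
\end{lemma}

\begin{proof}
Choose distinct constants $c$ and $c_v$ $(v \in L)$ in $C \setminus F$ that do
not occur in $\varphi$ or $t$, and call this list $\bar c$. For $V \subseteq L$
let $\K_V$ consist of the members of $\K$ satisfying (a) and (b). Every
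$S \in \K$ can be moved into some $\K_V$ by reinterpreting $\bar c$: take for
$V$ the range of $\varphi$ in $S$ and choose the required elements.

Suppose that for each non-empty $\K_V$ some $I_V$ separates $(\K_V,\Hc)$. Let
$J(\bar c)$ be the disjunction of these finitely many sentences, and put
\[ I = \exists \bar y\, J(\bar y) \]
with new variables $\bar y$. The value of $I$ is the join of the values of $J$
under all reinterpretations of $\bar c$, and these do not affect $A$ or $B$. For
$S \in \K$, \emph{some} reinterpretation lies in a class $\K_V$, and so gives
$J$ a value $\geq \val{A}^S$. For $S \in \Hc$, \emph{every} reinterpretation
lies in $\Hc$, and so gives $J$ a value $\leq \val{B}^S$. Hence $I$ separates
$(\K,\Hc)$, a contradiction.

So $(\K_V,\Hc)$ is inseparable for some non-empty $\K_V$. This pair is critical,
as we see by adding to $F$ the list $\bar c$ and the constants of $C$ in
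$\varphi$ and $t$. The argument for $\Hc$ is the order dual, with conjunction
and $\forall$ in place of disjunction and $\exists$. \qed
\end{proof}

\begin{lemma}\label{lem.lim}
If $A$ and $B$ have no interpolant, then there are a left term structure $M$ and
a right term structure $N$ such that $(M,N)$ is inseparable.
\end{lemma}

\begin{proof}
Let $\K_0$ and $\Hc_0$ be the classes of all left and all right structures. This
pair is critical. Indeed, if $J(\bar c)$ separated it, where $\bar c$ lists the
constants of $C$ in $J$, then $\exists \bar y\, J(\bar y)$ would be an
interpolant. The languages are countable, so we can apply Lemma~\ref{lem.ref}
alternately on the left and on the right until every $\varphi(x)$ and every
closed term has had its turn. We obtain critical pairs $(\K_n,\Hc_n)$ with
\[ \K_0 \supseteq \K_1 \supseteq \ldots \qquad \mbox{and} \qquad
   \Hc_0 \supseteq \Hc_1 \supseteq \ldots \]

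Say that a statement holds \emph{eventually} if it holds in all members of some
$\K_n$. The range of a sentence is a singleton, so by (b) each left sentence
$\varphi$ eventually has a fixed value $e(\varphi)$. This value is unique
because the classes are non-empty. Define a left term structure $M$ as follows,
for tuples $\bar t$ from $D$.
\begin{itemize}
\item $P^M(\bar t\,) = e(P(\bar t\,))$ for each left predicate symbol $P$.
\item If $f$ is a left function symbol that is not common, $f^M(\bar t\,)$ is a
constant of $C$ that is eventually equal to $f(\bar t\,)$. It exists by (a).
\end{itemize}
For every left function symbol $f$, common or not, the terms $f(\bar t\,)$ and
$f^M(\bar t\,)$ are eventually equal. By induction, each closed left term is
eventually equal to the member of $D$ that it denotes in $M$.

It follows that $\val{\varphi}^M = e(\varphi)$ for atomic left sentences, and we
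extend this to all left sentences by induction. For connectives, note that $e$
commutes with them. For $\forall x\,\psi(x)$ and $\exists x\,\psi(x)$, take $V$
and the $c_v$ from the turn of $\psi(x)$. For $t \in D$ the value
$\val{\psi(t)}^M = e(\psi(t))$ lies in $V$, and it equals $v$ when $t = c_v$. So
the range of $\psi$ in $M$ is $V$. This is also its eventual range, and the
range determines the values of both quantified sentences.

Define $N$ from the classes $\Hc_n$ in the same way, and suppose that $I$
separates $(M,N)$. For large $n$, the sentences $A$ and $I$ have the same values
throughout $\K_n$ as in $M$, and $I$ and $B$ have the same values throughout
$\Hc_n$ as in $N$. Then $I$ separates $(\K_n,\Hc_n)$, a contradiction. \qed
\end{proof}

\section{The Interpolation Theorem}

\begin{theorem}[Baaz and Lolic \cite{bl20}]\label{th.main}
$\mathbf{L}^0$ interpolates if and only if $\mathbf{L}^1$ interpolates.
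\end{theorem}

\begin{proof}
$\Rightarrow$: Let $A \to B$ be valid. By Lemma~\ref{lem.col} no pair of term
structures is inseparable. By Lemma~\ref{lem.lim}, $A$ and $B$ have an
interpolant.

$\Leftarrow$: Read the variables of a valid propositional implication as nullary
predicate symbols. A first-order interpolant contains only shared nullary
predicate symbols, so its quantifiers are vacuous. Deleting them gives a
propositional interpolant. \qed
\end{proof}

The proof also keeps track of polarities when these are available. Suppose that
each argument place of each connective is declared positive or negative, with
$\land$ and $\lor$ positive in both places. Quantifiers preserve polarity. A
\emph{Lyndon interpolant} \cite{lyndon} is an interpolant in which a predicate
symbol, or propositional variable, occurs with a given polarity only if it does
so in both $A$ and $B$.

\begin{corollary}
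All valid implications of $\mathbf{L}^0$ have Lyndon interpolants if and only if
all valid implications of $\mathbf{L}^1$ do.
\end{corollary}

\begin{proof}
In Definition~\ref{def.sep} admit only sentences $I$ that obey the polarity
restriction. Lemmas~\ref{lem.ref} and~\ref{lem.lim} form new sentences by
$\land$, $\lor$ and quantifying over constants, which respects the restriction.
In Lemma~\ref{lem.col}, a colour of $P$ occurs in $\varphi^\circ$ with a given
polarity only if $P$ occurs in $\varphi$ with that polarity. So a Lyndon
interpolant $i$ yields an admissible $I$. The proof of Theorem~\ref{th.main} now
applies unchanged. \qed
\end{proof}

\begin{example}
Let $L$ be the Heyting algebra of upward closed sets of the Kripke frame with a
root and two maximal worlds. Its propositional logic interpolates
\cite{maksimova}. As in \cite{bl20}, the theorem gives Ono's result \cite{ono}
that the constant-domain first-order logic of this frame interpolates.
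\end{example}

\section{Conclusion}

The witnesses $c_v$ take the place of the Skolem functions of \cite{bl20}, and
the descending classes take the place of K\"onig's Lemma. The saving is that $A$
and $B$ are never brought into a normal form from which they must be recovered.
There is no distinction between strong and weak quantifiers, no Skolem axiom to
discharge and no Herbrand theorem to prove. Unshared function symbols never
enter a separating sentence, so they need not be eliminated from it. This is
also why no assumption on the polarity of the connectives is needed.

The proof is indirect. The method of Baaz and Lolic gives more when an
interpolant is to be computed from a given Herbrand expansion, and it also
applies to fragments of infinitely-valued G\"odel logic \cite{bl17}. Our
argument needs $L$ to be finite, both to bound the number of colours in
Lemma~\ref{lem.col} and to form $J$ in Lemma~\ref{lem.ref}.

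\end{document}
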